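# Secure Coordination with Side Information and Noisy Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice and Bob observe correlated iid sequences $X^n$ and $Y^n$, share a secret key, and communicate in public. They then play a repeated zero-sum game against Eve, who hears their messages and is told the past of $X^n$. We determine the rate-payoff region for every source and every payoff function, under one-way and under interactive communication. When Alice knows $Y^n$, we also allow noisy disclosure and disclosure of Bob's actions, which settles a problem left open by Satpathy and Cuff. The same code solves the game over a degraded wiretap channel, and over every wiretap channel when transmission is lossless. More generally, for lossless transmission through any network that is independent of the source, the optimal equivocation determines the value of every such game. The code encrypts each block with key distilled from the block that is played after it.

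## I. Introduction

Partial secrecy is usually measured by equivocation, whose behavior under side information and channel noise has been studied at length [1]–[5]. Cuff [6] proposed an operational measure instead: the value of a repeated game against an eavesdropper to whom the past is disclosed. Equivocation is the special case of a log-loss payoff [7].

The theory of this game is much less complete. Schieler and Cuff [7] solved it when secrecy comes from a key that is independent of the source. Satpathy and Cuff [8] added a public two-sided helper. For the other two classical sources of secrecy, noisy channels and correlated observations, we know only of bounds. These are given in [9], [10] for wiretap channels, and in [11] for side information without disclosure. Section VII-B of [8] presents a binary example with shared side information and leaves its value open.

These problems have a common obstacle. A good code surrenders a harmless description $U^n$ to Eve and hides the rest. With an independent key, the surrender costs nothing. With side information or channel noise it appears wasteful, because any advantage that Bob had in learning $U^n$ is thrown away.

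We show that nothing need be wasted. The description of a block does not have to be surrendered until that block is played, and until then it can serve as key. We therefore encrypt every message with a one-time pad, and take the pad for each block from the *following* block. Disclosure eventually exposes the pad, but it tells Eve no more about the following block than the description we meant to give her.

This leads to exact solutions for:

- side information at Bob, with one-way or interactive communication (Theorem 1);
- degraded wiretap channels with side information at both receivers (Theorem 2);
- lossless transmission through an arbitrary network, including the problem of [9] (Theorem 3);
- lossless transmission with arbitrary side information at Bob and Eve (Theorem 4).

Several ingredients are borrowed. Passing key or entropy from a block to a *later* block is standard [12], [13], and coding one block ahead appears in [14]. Side information is used as key in [3], [5]. Our channel synthesis step follows Yassaee, Gohari and Aref [15], [16], and our converse adapts the auxiliary variables of Kaspi [17] and of [7]. The new step is to pass key backward in time, in a form whose later exposure is harmless.

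Section II defines the problem and Section III states the main result. Special cases appear in Section IV, proofs in Sections V and VI, and Theorems 2–4 in Section VII.

## II. Preliminaries and Problem Definition

### A. Notation

Alphabets are finite and logarithms are binary. We write $X^i=(X_1,\dots,X_i)$, $X_{>i}=(X_{i+1},\dots,X_n)$ and $X_{\setminus i}=(X^{i-1},X_{>i})$. Markov chains are written $X-Y-Z$. Also, $[a]_+=\max\{a,0\}$ and $h$ is the binary entropy function. The time index $T$ is uniform on $\{1,\dots,n\}$ and independent of everything else. The relation $P\approx P'$ means that the total variation distance vanishes as $n\to\infty$. We ignore the rounding of string lengths to integers.

A random binning of rate $\rho$ assigns an independent uniform string of $n\rho$ bits to each sequence $v^n$. Let $(V^n,Y^n)$ be iid and let $J$ be the bin of $V^n$. We use two standard facts.

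**(B1)** If $\rho>H(V|Y)$, then $V^n$ can be decoded from $(J,Y^n)$ with vanishing error probability [18].

**(B2)** If $\rho<H(V|Y)$ or $\rho=0$, then $P_{JY^n}\approx \mathrm{Unif}\times P_{Y^n}$ [15, Theorem 1].

Both hold on average over the binning. Hence binnings can be fixed so as to meet any finite list of such requirements.

### B. Problem-Specific Definitions

The pair $(X^n,Y^n)$ is iid with law $P_{XY}$. Alice sees $X^n$ and Bob sees $Y^n$. They share a uniform key $K$ of $nR_0$ bits, independent of the sources.

**Definition 1.** An $(n,R_A,R_B,R_0)$ code produces finitely many public messages $M=(M^{(1)},\dots,M^{(r)})$ of fixed lengths. Alice sends the odd ones, at most $nR_A$ bits in all. Bob sends the even ones, at most $nR_B$ bits in all. Afterwards Alice chooses actions $A^n$ and Bob chooses actions $B^n$. A node may base each choice on its source, the key, the earlier messages and its local randomness. The code is *one-way* if $r=1$.

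Put $S_i=(X_i,Y_i,A_i,B_i)$. A memoryless channel $P_{D|S}$ produces the disclosure $D_i$ from $S_i$. At time $i$, Eve knows the code and $(M,D^{i-1})$. For a payoff function $\pi(s,z)$, the payoff of the code is
$$\frac1n\sum_{i=1}^n\min_{z_i(\cdot)}\mathbb E\,\pi\big(S_i,z_i(M,D^{i-1})\big).$$

**Definition 2.** The rate-payoff region $\mathcal R_\leftrightarrow$ is the closure of the set of $(R_A,R_B,R_0,\Pi)$ for which some code with these rates has payoff at least $\Pi$. The region $\mathcal R_\to$ is defined likewise with one-way codes.

## III. Main Result

Let $V=(V^{(1)},\dots,V^{(r)})$, and consider joint laws of the form
$$Q=P_{XY}\prod_{t\text{ odd}}Q_{V^{(t)}|X,V^{(<t)}}\prod_{t\text{ even}}Q_{V^{(t)}|Y,V^{(<t)}}\;Q_{U|V}\,Q_{A|XV}\,Q_{B|YV}\,P_{D|S}.\tag{1}$$
Let $\mathcal R^*_\leftrightarrow$ be the closure of the set of tuples that satisfy
$$R_A\ge I(X;V|Y),\qquad R_B\ge I(Y;V|X),\tag{2}$$
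$$R_0+I(X;Y)-I(X;Y|V)\ge I(V;D|U),\tag{3}$$
$$\Pi\le\min_{z(\cdot)}\mathbb E\,\pi(S,z(U))\tag{4}$$
for some $r$ and some such $Q$. Define $\mathcal R^*_\to$ in the same way with $r=1$. In that case (3) reads $R_0+I(V;Y)\ge I(V;D|U)$, and it suffices to take
$$|\mathcal U|\le|\mathcal X|+3,\qquad |\mathcal V|\le|\mathcal U|\,(|\mathcal X||\mathcal Y||\mathcal A||\mathcal B|+2).$$

**Theorem 1.** *For every disclosure channel, $\mathcal R_\to\supseteq\mathcal R^*_\to$ and $\mathcal R_\leftrightarrow\supseteq\mathcal R^*_\leftrightarrow$, and deterministic encoders suffice. Moreover:*

*(a) If $D=X$, then $\mathcal R_\leftrightarrow=\mathcal R^*_\leftrightarrow$.*

*(b) If $P_{D|S}=P_{D|XY}$ and $X-D-Y$, then $\mathcal R_\to=\mathcal R^*_\to$. This includes $D=X$ and $D=(X,Y)$.*

*(c) If $Y$ is a function of $X$, and $D=(D_a,D_b)$ with $P_{D|S}=P_{D_a|X}P_{D_b|YB}$, then $\mathcal R_\to=\mathcal R^*_\to$.*

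Neither the code nor the auxiliary variables in the proof depend on $\pi$. The equalities therefore hold for several payoffs at once, with one copy of (4) for each. In particular, distortion constraints may be added.

## IV. Observations

With $Y$ constant, case (c) is the theorem of Schieler and Cuff [7, Theorem 1]. Only the actions need local randomness. This answers, in the absence of a helper, the question about deterministic encoding raised in [8].

Outside cases (a)–(c) we claim only an inner bound. For example, we have no converse when Bob's actions are disclosed and Alice does not know $Y$.

### A. Disclosure of the Source

The term $I(X;Y)-I(X;Y|V)$ is the rate of secret key that the exchange of $V$ would generate if nothing were disclosed [19]. By (3), this key counts in full, although the source that produces it is eventually shown to Eve.

For $D=X$, inequality (3) is equivalent to
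$$I(X;V|Y)\le R_0+I(X;U).$$
Up to the key rate, Eve must learn as much about $X$ as Bob does. The nodes are free to choose which part of $V$ she learns.

For a payoff $\pi(x,z)$, define
$$\Gamma(\Delta)=\max_{Q_{U|X}:\,H(X|U)\le\Delta}\ \min_{z(\cdot)}\mathbb E\,\pi(X,z(U)).\tag{5}$$
This function is nondecreasing and concave. It is also continuous, since $|\mathcal U|$ can be bounded. If Bob must recover $X$ and $R_A\ge H(X|Y)$, Theorem 1 gives the value $\Gamma(R_0+I(X;Y))$.

### B. Private Side Information

In case (c), the converse below produces a $V$ that contains $Y$. The key constraint then becomes
$$R_0+H(Y)\ge I(V;D|U).$$
Thus shared side information is worth its entire entropy as key, however it enters the payoff and the disclosure.

We apply this to the example of [8, Section VII-B]. Let $Y\sim\mathrm{Bern}(p)$, with $0<p\le\frac12$, and let $N\sim\mathrm{Bern}(\frac12)$ be independent of $Y$. Alice sees $X=(N,Y)$. Bob sees $Y$ and must recover $N\oplus Y$ losslessly. There is no key, $D=N$, and the payoff is $1\{z\ne N\oplus Y\}$. The scheme in [8] earns $p+h(p)(\frac12-p)$.

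**Corollary 1.** *At any rate $R_A>1$, the value of this game is $\min\{\frac12,\ p+\frac12h(p)\}$.*

*Proof.* Fano's inequality gives $\sum_iH(N_i|M,N^{i-1})\le nh(p)+o(n)$. Since $\min\{a,1-a\}\le h(a)/2$, Eve can guess $N_i$ with average error probability at most $h(p)/2+o(1)$. Playing this guess concedes at most $p+h(p)/2+o(1)$. Playing a constant concedes $\frac12$.

For achievability, take $V=X$ and $\alpha=\min\{h(p),1-2p\}$. Draw a label $L\in\{1,2,3\}$ from $Y$ so that $Y=1$ implies $L=1$, $\Pr(L=1)=2p$ and $\Pr(L=2)=\alpha$. Let $U=L$ if $L=2$, and $U=(L,N)$ otherwise. Then $I(V;D|U)=\alpha\le H(Y)$. When $L\neq3$, the bit $N\oplus Y$ is uniform given $U$, so (4) gives $p+\alpha/2$.

The code of Section VI has vanishing block error probability and needs a key of arbitrarily small rate. By (B2), this key can be distilled from a short segment of $Y^n$, on which Alice sends $N$ in the clear. ∎

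The earlier scheme is therefore suboptimal for every $0<p<\frac12$. For $p\ge0.171$, Eve can be held to blind guessing.

## V. Converse

Fix a code. Let $C=Y$ in case (c), and let $C$ be constant otherwise. Set
$$U_i=(M,D^{i-1}),\qquad V_i=(U_i,K,C^i,Y_{>i}).$$

### A. Joint Distribution

We use the rectangle property of protocols. Given the inputs, the shared randomness and any initial part of the transcript, the local randomness of the two nodes remains independent. Consequently, the messages and outputs of a protocol factor as in (1), with the shared randomness attached to the first message.

In cases (a) and (b), the variable $(K,D^{i-1},Y_{>i})$ is independent of $(X_i,Y_i)$. Given this variable, $X_{\setminus i}$ and $Y_{\setminus i}$ are independent, because $X-D-Y$. Regard it as shared randomness. Two nodes holding $X_i$ and $Y_i$ can then sample their other coordinates locally, run the code, and output $A_i$ and $B_i$. The shared randomness and the transcript together form $V_i$. Hence $(U_i,V_i,S_i,D_i)$ has a law of the form (1), with the same $r$ as the code.

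In case (c), the chain $V_i-X_i-Y_i$ is trivial. Given $(M,K,Y^n)$, the collections $(X^n,A^n,D_a^n)$ and $(B^n,D_b^n)$ are independent. Further conditioning on $D_a^{i-1}$ and $D_b^{i-1}$ preserves this independence. Hence $(X_i,A_i)-V_i-B_i$, and (1) holds with $r=1$.

### B. Bounds

In all three cases, $D^{i-1}-(M,K,X^{i-1},Y^n)-X_i$. Therefore
$$\sum_iI(X_i;V_i|Y_i)\le\sum_iI(X_i;M,K,X^{i-1},Y_{\setminus i}|Y_i)=I(X^n;M|Y^n,K)\le nR_A.\tag{6}$$
The last step holds because Bob's messages contribute nothing to the chain-rule expansion over rounds. Similarly,
$$\sum_iI(Y_i;V_i|X_i)\le I(Y^n;M|X^n,K)\le nR_B.\tag{7}$$
In case (a), this follows by enlarging $V_i$ to $(M,K,X_{\setminus i},Y_{>i})$. In cases (b) and (c), the left side is zero.

Each message is independent of the receiver's source, given the sender's source, the key and the earlier messages. So $I(X^n;Y^n|K,M^{(1)},\dots,M^{(t)})$ is nonincreasing in $t$. Comparing its first and last values gives
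$$I(Y^n;M|X^n,K)\le I(Y^n;M|K).\tag{8}$$

To bound the key rate, put $\Phi_i=H(K,C^i,Y_{>i}|M,D^i)$. Since $C_i$ is a function of $Y_i$,
$$\Phi_{i-1}=H(K,C^i,Y_{>i}|U_i)+H(Y_i|V_i)=\Phi_i+I(V_i;D_i|U_i)+H(Y_i|V_i).$$
Sum over $i$ and use $\Phi_n\ge0$, followed by (8) and (7):
$$\begin{aligned}\sum_iI(V_i;D_i|U_i)&\le H(K,Y^n|M)-\sum_iH(Y_i|V_i)\\&=nR_0-I(K,Y^n;M)+\sum_iI(Y_i;V_i)\\&\le nR_0+\sum_i\big[I(Y_i;V_i)-I(Y_i;V_i|X_i)\big]\\&=nR_0+\sum_i\big[I(X_i;Y_i)-I(X_i;Y_i|V_i)\big].\end{aligned}\tag{9}$$

Now set $U=(U_T,T)$, $V=(V_T,T)$, $S=S_T$ and $D=D_T$, with $T$ placed in the first component of $V$. Then (6), (7) and (9) give (2) and (3). The payoff of the code equals the right side of (4).

### C. Cardinality

Let $r=1$ and include $U$ in $V$. Apply Carathéodory's theorem to the mixture over $U$, preserving $P_X$, $H(X|V,Y)$, $I(V;D|U)+H(Y|V)$ and the payoff. For each remaining value of $U$, apply it to the mixture over $V$, preserving the conditional law of $S$ and the conditional values of $H(X|V,Y)$ and $H(Y|V)-H(D|V)$. Both steps retain the form (1), and they give the stated bounds.

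## VI. Achievability

We call a key *perfect* if both nodes hold the same uniform string.

### A. Chaining Backward

**Lemma 1.** *Suppose that for all large $n$ there is a procedure for $n$ source letters that consumes a key of rate $k$, shows Eve a variable $F$ before play, and leaves the nodes with strings $K'=(K'_A,K'_B)$, each of rate $k'$. Assume that when the input key is perfect:*

**(P1)** *$P_{FK'}\approx P_F\times(\text{law of a perfect key})$;*

**(P2)** *$\mathbb E\,\pi(S_i,z(F,K',D^{i-1}))\ge\Pi-o(1)$, uniformly in $i$ and $z(\cdot)$.*

*Then, for each fixed $b$, the procedure can be run on $b$ blocks with key rate at most $[k-k']_++k/b$ and payoff at least $\Pi-o(1)$.*

*Proof.* Number the blocks $1,\dots,b$ in the order of play. All communication takes place before play, in the order $b,\dots,1$. Block $b$ uses fresh bits of $K$. For $j<b$, the input key $K_j$ of block $j$ is the output $K'_{j+1}$, truncated or extended by fresh bits of $K$. This gives the stated key rate.

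By (P1) and downward induction on $j$, the law of $(F_{>j},K_j)$ is within $o(1)$ of a law under which $K_j$ is perfect and independent of $F_{>j}$. To evaluate the payoff in block $j$, we may pass to that law at a cost of $o(1)$. Block $j$ is then a run with a perfect key, independent of $F_{>j}$.

Everything in blocks $1,\dots,j-1$, including their messages and disclosures, is a function of $K'_j$ and of randomness independent of blocks $j,\dots,b$. Condition on this randomness and on $F_{>j}$. Eve's move in block $j$ becomes a function of $F_j$, $K'_j$ and the earlier disclosures within that block. Now (P2) applies. ∎

The proof also shows that each block has asymptotically the law of a run with a perfect key. A vanishing block error probability therefore carries over to the chain.

### B. Encrypted Channel Synthesis

**Lemma 2.** *Let $V-X-Y$ and $\delta>0$. Using a perfect key of rate at most $H(V|Y)+5\delta$, a node that sees $X^n$ can deterministically compute a sequence $\tilde V^n$ and a ciphertext of rate $I(X;V|Y)+2\delta$ such that:*

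- *the law of $(X^n,Y^n,\tilde V^n)$ is $\approx$ the iid law of $(X^n,Y^n,V^n)$;*
- *a node that sees $Y^n$, the key and the ciphertext recovers $\tilde V^n$ with probability tending to one;*
- *the ciphertext is uniform and independent of the sources and both copies of $\tilde V^n$.*

*Proof.* Under the iid law, take bins $J_1,J_2,J_3$ of $V^n$ at rates
$$[H(V|X)-\delta]_+,\qquad I(X;V|Y)+2\delta,\qquad 2\delta.$$
By (B2), $J_1$ is asymptotically uniform and independent of $X^n$. By (B1), $V^n$ can be decoded from $(X^n,J_1,J_3)$. It can also be decoded from $(Y^n,J_1,J_2)$, since $H(V|Y)=H(V|X)+I(X;V|Y)$.

Split the key into three parts. The first two have the lengths of $J_1$ and $J_2$, and the third has rate $3\delta$. The sender takes the first part as the value of $J_1$. She uses the third to sample $J_3$ from $P_{J_3|X^nJ_1}$. Rounding these probabilities to multiples of $2^{-3n\delta}$ costs at most $2^{-n\delta}$ in total variation. She then decodes $\tilde V^n$ from $(X^n,J_1,J_3)$.

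The resulting law of $(X^n,Y^n,J_1,\tilde V^n)$ is $\approx$ that of $(X^n,Y^n,J_1,V^n)$ in the iid experiment. She sends $J_2(\tilde V^n)$, encrypted with the second part of the key as a one-time pad. All three claims follow. ∎

### C. One Block

Fix $Q$ as in (1), and let $\Pi$ be the right side of (4). Appending $U$ to $V^{(r)}$ changes none of the terms in (2)–(4), so we assume that $U$ is a function of $V$.

Apply Lemma 2 once for each $t=1,\dots,r$ to synthesize $V^{(t)}$, with $V^{(<t)}$ included in both nodes' observations. By the Markov chains in (1), the message rates add up to $I(X;V|Y)+O(\delta)$ and $I(Y;V|X)+O(\delta)$. The key consumed has rate
$$\begin{aligned}k&=H(V|X,Y)+I(X;V|Y)+I(Y;V|X)+O(\delta)\\&=H(V)-I(X;Y)+I(X;Y|V)+O(\delta).\end{aligned}$$
The nodes draw their actions memorylessly from $Q_{A|XV}$ and $Q_{B|YV}$.

Let $F$ collect the ciphertexts. Up to vanishing total variation, the two copies of $V^n$ agree, $(U^n,V^n,S^n,D^n)$ is iid with law $Q$, and $F$ is independent of it. We may check (P1) and (P2) under this idealized law.

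### D. Recycling the Key

The output key is $(L_1,L_2)$, where

- $L_1$ is a bin of $U^n$ at rate $[H(U)-\delta]_+$;
- $L_2$ is a bin of $V^n$ at rate $[H(V|U,D)-\delta]_+$.

For the analysis, let $\tilde D_i$ equal $(D_i,S_i)$ with probability $\gamma$ and $(D_i,*)$ otherwise, independently of everything else. For small enough $\gamma>0$ we have $H(V|U,\tilde D)>H(V|U,D)-\delta$. By (B2), we can fix the binnings so that
$$P_{L_1}\approx\mathrm{Unif},\qquad P_{L_2U^n\tilde D^n}\approx\mathrm{Unif}\times P_{U^n\tilde D^n}.\tag{10}$$
Since $L_1$ is a function of $U^n$, this proves (P1).

Next, condition the second relation in (10) on the event that $\tilde D_i$ reveals $S_i$. This multiplies the distance by at most $1/\gamma$. Hence $L_2$ is asymptotically independent of $(U^n,D^n,S_i)$, uniformly in $i$.

In evaluating (P2), we may therefore replace $L_2$ by an independent string. Eve's move is then a randomized function of $(U^n,D^{i-1})$. Given $U_i$, this pair is independent of $S_i$, so her move concedes at least $\Pi$. This proves (P2).

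Finally, $k'=H(U)+H(V|U,D)-O(\delta)=H(V)-I(V;D|U)-O(\delta)$. Thus
$$k-k'=I(V;D|U)-I(X;Y)+I(X;Y|V)+O(\delta).$$
Apply Lemma 1, and let $n\to\infty$, then $b\to\infty$ and $\delta\to0$. This achieves (2)–(4).

If $r=1$, Alice computes all the keys herself and sends the $b$ ciphertexts as one message, so the code is one-way. If $r>1$, it has finitely many rounds. Theorem 1 is proved. ∎

## VII. Extensions

Throughout this section, $D=X$.

### A. Wiretap Channel

Replace the public links by $m=\kappa n$ uses of a memoryless channel. Alice chooses the input $G$, Bob receives $G_B$, and Eve receives $G_E$. We assume that Bob's channel has positive capacity. Eve also sees a whole sequence $E^n$ in advance, where $(X^n,Y^n,E^n)$ is iid.

**Theorem 2.** *Let $X-Y-E$ and $G-G_B-G_E$. The region of achievable $(\kappa,R_0,\Pi)$ is the closure of the set described by*
$$\begin{aligned}I(X;V|Y)&\le\kappa I(G;G_B),\\ I(X;V|Y)&\le R_0+I(X;U|E)+\kappa\,[I(G;G_B)-I(G;G_E)]_+,\\ \Pi&\le\min_{z(\cdot)}\mathbb E\,\pi(S,z(U,E)),\end{aligned}\tag{11}$$
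*where $P_G$ is arbitrary and the other variables have law $Q\,P_{E|XY}$, with $Q$ as in (1) and $r=1$. This set remains achievable without the two Markov chains.*

The corresponding result for equivocation is due to Merhav [2]. If each payoff involves only $(X,B)$ or only $X$ and Eve's move, as in [10], then only marginals matter and stochastic degradedness suffices.

*Achievability.* We use the following form of the wiretap coding theorem [20].

**(B3)** If $0<\delta<I(G;G_B)$, there are codes of length $m$ and rate $I(G;G_B)-\delta$ for which Bob decodes a uniform message with vanishing error probability. Moreover, its first $m[I(G;G_B)-I(G;G_E)-2\delta]_+$ bits are asymptotically independent of $G_E^m$ in total variation.

After a small perturbation of $P_G$, $\kappa$ and $R_0$, the first two inequalities in (11) are strict. Alice extends the ciphertext of Section VI-C by random bits and sends it with this code. Let $L_3$ be the secret part of that message. The pair $(L_3,G_E^m)$ is independent of the sources and of $V^n$.

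Take $F=(G_E^m,E^n)$, and let the output key be $(L_1,L_2,L_3)$. The bins $L_1$ and $L_2$ now have rates $[H(U|E)-\delta]_+$ and $[H(V|U,X)-\delta]_+$. Since $V-(U,X)-E$, fact (B2) gives both relations in (10) jointly with $E^n$. Then (P1) and (P2) follow as before, with $(U_i,E_i)$ in place of $U_i$. The net key rate is
$$H(V|Y)-H(U|E)-H(V|U,X)-\kappa[I(G;G_B)-I(G;G_E)]_++O(\delta).$$
The first three terms add up to $I(X;V|Y)-I(X;U|E)$, so Lemma 1 gives (11).

*Converse.* Put
$$U_i=(G_E^m,X^{i-1},E_{\setminus i}),\qquad V_i=(U_i,G_B^m,K,Y_{>i}).$$
The argument of Section V-A applies with shared randomness $(K,X^{i-1},E_{\setminus i},Y_{>i})$, where Alice simulates the channel and announces both outputs.

Let $O=(G_B^m,G_E^m,K)$, and let $P_G$ be the average input law. As in (6),
$$\sum_iI(X_i;V_i|Y_i)\le I(X^n;O|Y^n)\le mI(G;G_B).$$
Since $O-X^n-Y^n-E^n$, we also have
$$\begin{aligned}I(X^n;O|Y^n)&\le I(X^n;O|E^n)\\&\le I(X^n;G_E^m|E^n)+nR_0+H(G_B^m|G_E^m)-H(G_B^m|G_E^m,G^m)\\&\le\sum_iI(X_i;U_i|E_i)+nR_0+mI(G;G_B|G_E).\end{aligned}$$
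The last step uses the concavity of $H(G_B|G_E)$ in $P_G$. Degradedness gives $I(G;G_B|G_E)=I(G;G_B)-I(G;G_E)$. Introducing $T$ completes the proof. ∎

### B. Arbitrary Networks

Now let Alice and Bob be joined by any network with finite alphabets. It may contain relays, helpers, feedback, keys and correlated observations. We require only that its randomness be independent of the source, and that separate runs of a code on it be independent.

A code for $n$ letters may use the network $n+o(n)$ times. Bob must recover $X^n$ with vanishing error probability, and we assume that this is possible. Let $F$ be all that Eve obtains from the network. Over all such sequences of codes, let $\Delta^*$ be the supremum of $\liminf\frac1nH(X^n|F)$. Define $\Pi^*$ likewise from the payoff under causal disclosure.

**Theorem 3.** *For every such network and every payoff $\pi(x,z)$, we have $\Pi^*=\Gamma(\Delta^*)$, with $\Gamma$ as in (5).*

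*Proof.* For any code, $U=(F,X^{T-1},T)$ satisfies $H(X_T|U)=\frac1nH(X^n|F)$. Hence $\Pi^*\le\Gamma(\Delta^*)$. Every code earns at least $\Gamma(0)$, so we may assume $\Delta^*>0$.

Fix $\gamma>0$ and a much smaller $\epsilon>0$. Choose a code of some length $\ell$ that makes at most $(1+\epsilon)\ell$ uses of the network and satisfies
$$H(X^\ell|F)\ge\ell(\Delta^*-\epsilon),\qquad H(X^\ell|B^\ell)\le\ell\epsilon.$$
Independent runs of this code form a memoryless wiretap channel with $G=X^\ell$, $G_B=B^\ell$ and $G_E=F$. For $G\sim P_X^{\ell}$,
$$I(G;G_B)\ge\ell(H(X)-\epsilon),\qquad I(G;G_B)-I(G;G_E)\ge\ell(\Delta^*-2\epsilon).$$

Let $U$ attain $\Gamma(\Delta^*)$. Apply the achievability part of Theorem 2 with $Y$ and $E$ constant, $V=B=X$, $\kappa=(1+\gamma)/\ell$ and $R_0=\gamma$. For small $\epsilon$, both rate conditions hold strictly. By (B3), the key can itself be generated with $O(\gamma n/\Delta^*)$ further uses of the network. Let $\gamma\to0$. ∎

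For a memoryless wiretap channel, $\Delta^*$ is given by the rate-equivocation theorem of Csiszár and Körner [1]. Theorem 3 therefore solves the problem of [9]. It also gives equivocation an operational meaning in networks where $\Delta^*$ is unknown: this one number fixes the value of every game.

### C. Arbitrary Side Information at Eve

Return to a public one-way link, and let $P_{XYE}$ be arbitrary. Bob must recover $X^n$ with vanishing error probability, and the payoff is $\pi(x,z)$. The equivocation version without key was solved in [3].

**Theorem 4.** *The rate-payoff region is the closure of the set described by*
$$\begin{aligned}R_A&\ge H(X|Y),\\ H(X|U,E)&\le R_0+I(X;Y|W)-I(X;E|W),\\ \Pi&\le\min_{z(\cdot)}\mathbb E\,\pi(X,z(U,E)),\end{aligned}$$
*where $W-U-X-(Y,E)$.*

*Converse.* Fano's inequality gives $R_A\ge H(X|Y)-o(1)$ and $H(X^n|M,Y^n)\le nR_0+o(n)$. Put $W_i=(M,Y^{i-1},E_{>i})$ and $U_i=(W_i,X^{i-1})$, which satisfy the required chain. Telescoping $H(Y^i,E_{>i}|M)$ over $i$ yields
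$$H(X^n|M,E^n)-H(X^n|M,Y^n)=\sum_i\big[I(X_i;Y_i|W_i)-I(X_i;E_i|W_i)\big].$$
Given $X^{i-1}$, the pair $(Y^{i-1},E^{i-1})$ is independent of $M$ and of the letters from time $i$ on. So $(U_i,E_i)$ and Eve's view $(M,E^n,X^{i-1})$ induce the same posterior on $X_i$. This gives the payoff bound, and also $\sum_iH(X_i|U_i,E_i)=H(X^n|M,E^n)$. Introducing $T$ completes the converse.

*Achievability.* Alice first conveys $W^n$ by Lemma 2, at rate $I(X;W|Y)+2\delta$. Here the first two parts of the key are replaced by public randomness, and the third by her local randomness. Up to vanishing total variation, $(W^n,X^n,Y^n,E^n)$ is iid, and Eve's view of this stage is a function of $W^n$ and independent bits. Give her $W^n$.

Next apply the achievability part of Theorem 2 over a noiseless public channel. Use the observations $(X,W)$, $(Y,W)$ and $(E,W)$, and take $V=(X,W)$. This needs message rate $H(X|Y,W)$, so the total is $H(X|Y)+O(\delta)$. The key condition is
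$$R_0\ge H(X|Y,W)-H(X|E,W)+H(X|U,E),$$
which is the stated inequality.

It remains to remove the public randomness. Since Eve knows it, both the payoff and the error probability are averages over its values. Fix the value that maximizes the payoff minus $\lambda_n$ times the error probability, where $\lambda_n\to\infty$ slowly enough. The payoff is preserved in the limit, and the error probability still vanishes. ∎

## References

[1] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, 1978.

[2] N. Merhav, "Shannon's secrecy system with informed receivers and its application to systematic coding for wiretapped channels," *IEEE Trans. Inf. Theory*, 2008.

[3] V. Prabhakaran and K. Ramchandran, "On secure distributed source coding," *Proc. ITW*, 2007.

[4] J. Villard and P. Piantanida, "Secure multiterminal source coding with side information at the eavesdropper," *IEEE Trans. Inf. Theory*, 2013.

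[5] Y.-K. Chia and K. Kittichokechai, "On secure source coding with side information at the encoder," arXiv:1307.0974, 2013.

[6] P. Cuff, "A framework for partial secrecy," *Proc. GLOBECOM*, 2010.

[7] C. Schieler and P. Cuff, "Rate-distortion theory for secrecy systems," *IEEE Trans. Inf. Theory*, 2014.

[8] S. Satpathy and P. Cuff, "Secure coordination with a two-sided helper," arXiv:1404.7164, 2014.

[9] C. Schieler, E. C. Song, P. Cuff and H. V. Poor, "Source-channel secrecy with causal disclosure," arXiv:1210.1549, 2012.

[10] E. C. Song, P. Cuff and H. V. Poor, "Joint source-channel secrecy using hybrid coding," *Proc. ISIT*, 2015.

[11] E. C. Song, P. Cuff and H. V. Poor, "A rate-distortion based secrecy system with side information at the decoders," *Proc. Allerton Conf.*, 2014.

[12] Y.-K. Chia and A. El Gamal, "Wiretap channel with causal state information," *IEEE Trans. Inf. Theory*, 2012.

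[13] O. Gossner and N. Vieille, "How to play with a biased coin?" *Games Econ. Behav.*, 2002.

[14] O. Gossner, P. Hernández and A. Neyman, "Optimal use of communication resources," *Econometrica*, 2006.

[15] M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, 2014.

[16] M. H. Yassaee, A. Gohari and M. R. Aref, "Channel simulation via interactive communications," *IEEE Trans. Inf. Theory*, 2015.

[17] A. H. Kaspi, "Two-way source coding with a fidelity criterion," *IEEE Trans. Inf. Theory*, 1985.

[18] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, 1973.

[19] J. Liu, P. Cuff and S. Verdú, "Secret key generation with limited interaction," *IEEE Trans. Inf. Theory*, 2017.

[20] M. R. Bloch and J. N. Laneman, "Strong secrecy from channel resolvability," *IEEE Trans. Inf. Theory*, 2013.
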